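# Equidistribution of Gauss–Rényi random cycles by rotating the cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takahasi proved that weighted cycles of i.i.d. compositions of the Gauss and Rényi maps equidistribute with respect to the Gauss–Rényi measure, both almost surely and on average. We give a short, self-contained proof. When a cycle is started just after a Gauss step, its weight is within a factor 2 of the length of its cylinder. The theorem then follows from Birkhoff's ergodic theorem. In a separate section, which the main proof does not use, we also reprove their large deviation theorems directly.

## 1. Introduction

### The theorem

Let $T_0x=\{1/x\}$ on $(0,1]$ be the Gauss map and $T_1x=\{1/(1-x)\}$ on $[0,1)$ the Rényi map, where $\{\cdot\}$ is the fractional part. Fix $0<p<1$. Let $m_p$ be the $(1-p,p)$ Bernoulli measure on $\Omega=\{0,1\}^{\mathbb N}$, and let $\theta$ be the shift. The *Gauss–Rényi measure* $\lambda_p$ is the absolutely continuous probability measure on $[0,1]$ with
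$$\lambda_p=(1-p)\,\lambda_p\circ T_0^{-1}+p\,\lambda_p\circ T_1^{-1}$$
(see [5, 6]). This equation says that $\eta=m_p\otimes\lambda_p$ is invariant under $R(\omega,x)=(\theta\omega,T_{\omega_1}x)$.

Put $T_\omega^n=T_{\omega_n}\circ\dots\circ T_{\omega_1}$. Let $\Lambda$ be the set of $(\omega,x)\in X=\Omega\times[0,1]$ for which every $T^n_\omega x$ is defined. Set
$$\operatorname{Fix}(T_\omega^n)=\{x:(\omega,x)\in\Lambda,\ T_\omega^nx=x\},$$
$$Z_{\omega,n}=\sum_{x\in\operatorname{Fix}(T^n_\omega)}|(T_\omega^n)'x|^{-1},\qquad Z_{p,n}=\int Z_{\omega,n}\,dm_p(\omega),$$
$$V_n^\omega(x)=\frac1n\sum_{i=0}^{n-1}\delta_{T^i_\omega x},\qquad V_n(\omega,x)=\frac1n\sum_{i=0}^{n-1}\delta_{R^i(\omega,x)}.$$
We write $\mathcal M(\cdot)$ for the space of Borel probability measures with the weak* topology.

**Theorem 1** (Suzuki–Takahasi [1]).

*(Quenched.) For $m_p$-almost every $\omega$ and every continuous $F:\mathcal M([0,1])\to\mathbb R$,*
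$$\frac1{Z_{\omega,n}}\sum_{x\in\operatorname{Fix}(T^n_\omega)}|(T_\omega^n)'x|^{-1}F(V_n^\omega(x))\longrightarrow F(\lambda_p).$$

*(Annealed.) For every such $F$,*
$$\frac1{Z_{p,n}}\int\sum_{x\in\operatorname{Fix}(T^n_\omega)}|(T_\omega^n)'x|^{-1}F(V_n^\omega(x))\,dm_p(\omega)\longrightarrow F(\lambda_p).$$

*Both statements also hold for bounded continuous $F:\mathcal M(\Lambda)\to\mathbb R$, with $V_n(\omega,x)$ and $\eta$ in place of $V^\omega_n(x)$ and $\lambda_p$.*

The two displays are Theorems 1.1(a) and 1.2(a) of [1]. Parts (b) of those theorems are the case $F(\mu)=\int f\,d\mu$. The formulas for the density of $\lambda_p$ in [1, Corollary 1.3] follow from the portmanteau theorem, because that density is continuous [7].

### Previous work

To my knowledge, the proof in [1] is the only earlier proof of Theorem 1. It codes $R$ by a countable shift, induces away from the neutral fixed point of $T_1$, and proves that the induced potential is locally Hölder. A theorem of Takahasi [4] then gives a large deviation principle (LDP). The zero of the rate function is identified using Gibbs states, uniqueness of the equilibrium state, and results of [3]. Finally, the exponential bounds are transferred to almost every $\omega$.

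Large deviations were also the method for random maps with finitely many branches [2], and for the deterministic cases $p=0$ [3] and $p=1$ [4]. The recent equidistribution theorem for countable Markov shifts of Iommi, Riquelme and Velozo [8] also uses large deviations. It assumes summable variations, which fails here at the neutral fixed point.

### What is new

The contribution is the proof. We would like to compare the weight of a cycle with the length of its cylinder. The constant in this comparison depends on the number of Rényi steps at the *end* of $\omega_1\cdots\omega_n$, and that number is almost surely unbounded in $n$.

However, the weight of a cycle does not depend on where the cycle starts. So we fix $j$ with $\omega_j=0$ and move the first $j$ steps to the end. The constant becomes $2$ for all $n\ge j$. This gives Proposition 4, an inequality valid for *every* $\omega\neq111\cdots$, which bounds the sum over cycles by a Lebesgue integral. The integral tends to zero by the ergodic theorem, and no rate of convergence is needed.

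The whole proof is in Section 2. It uses no inducing, thermodynamic formalism, spectral theory or large deviations, and no result of [1]. Beyond elementary measure theory, it needs only Birkhoff's theorem and Lévy's zero–one law.

## 2. Proof of Theorem 1

### 2.1 Inverse branches

A *letter* is a pair $(b,k)\in\{0,1\}\times\mathbb N$. It is a *Gauss letter* if $b=0$ and a *Rényi letter* if $b=1$. The inverse branches of $T_0$ and $T_1$, extended to $[0,1]$, are
$$g_{0,k}(x)=\frac1{k+x},\qquad g_{1,k}(x)=1-\frac1{k+x}.$$
A word $u=a_1\cdots a_n$ with $a_i=(b_i,k_i)$ has length $|u|=n$ and *type* $b_1\cdots b_n$. Put $g_u=g_{a_1}\circ\dots\circ g_{a_n}$ and $J_u=g_u([0,1])$. Let $\ell(u)$ be the number of consecutive Rényi letters at the end of $u$.

**Lemma 2.**

(a) $|J_u|\le 1/(|u|+1)$.

(b) *On $[0,1]$ we have* $\ \dfrac{|J_u|}{\ell(u)+2}\le|g_u'|\le(\ell(u)+2)\,|J_u|$.

(c) *If $x_{i-1}=g_{a_i}(x_i)$ with $x_i\in[0,1]$ for all $i\geq1$, and $x_0$ is rational, then $a_i=(1,1)$ for all large $i$.*

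*Proof.* We use the classical recursion for denominators of continued fractions. By the chain rule, $|g_u'(x)|=(\alpha x+\beta)^{-2}$ with integers $\alpha\ge0$ and $\beta\ge1$. The empty word has $(\alpha,\beta)=(0,1)$, and appending a letter acts by
$$(0,k):\ (\alpha,\beta)\mapsto(\beta,\ \alpha+k\beta),\qquad (1,k):\ (\alpha,\beta)\mapsto(\alpha+\beta,\ (k-1)\alpha+k\beta).$$
Integration gives $|J_u|=1/(\beta(\alpha+\beta))$. Every letter increases $\alpha+\beta$, which proves (a).

The ratio $|g_u'|/|J_u|$ lies between $(1+\alpha/\beta)^{-1}$ and $1+\alpha/\beta$. We have $\alpha/\beta\le1$ initially and after each Gauss letter, and a Rényi letter increases $\alpha/\beta$ by at most $1$. This proves (b).

In (c), all $x_i$ are rational. If $x=r/s$ in lowest terms, then $g_{b,k}(x)$ has denominator $ks+r$, which exceeds $s$ unless $k=1$ and $x=0$. The denominators of the $x_i$ are therefore nonincreasing, hence eventually constant. So eventually $k_i=1$ and $x_i=0$. Since $g_{0,1}(0)\neq0$, eventually $a_i=(1,1)$. ∎

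**Cycles.** Let $\mathbb I=(0,1)\setminus\mathbb Q$. As $u$ runs over the words of type $\omega_1\cdots\omega_n$, the sets $g_u(\mathbb I)=J_u\cap\mathbb I$ partition $\mathbb I$, and $T^n_\omega\circ g_u$ is the identity on $\mathbb I$.

For nonempty $u$, the map $g_u$ has a fixed point $x_u\in[0,1]$. It is unique by (a), applied to the powers of $u$. By (c), it is irrational unless $u=(1,1)^n$. That word gives $x_u=0$, which lies in $\operatorname{Fix}(T^n_\omega)$ only when $\omega=1^\infty$. Apart from this exception, $u\mapsto x_u$ is a bijection from the words of type $\omega_1\cdots\omega_n$ onto $\operatorname{Fix}(T^n_\omega)$, and
$$|(T^n_\omega)'x_u|^{-1}=|g_u'(x_u)|.$$

**Cylinders.** For $u$ of type $b_1\cdots b_n$, put
$$\Delta_u=\{\omega:\omega_1\cdots\omega_n=b_1\cdots b_n\}\times g_u(\mathbb I).$$
The cylinders $\Delta_u$ of length $n$ partition $Y=\Omega\times\mathbb I\subset\Lambda$. With $P=m_p\otimes\mathrm{Leb}$ we have $P(\Delta_u)=Q(u)|J_u|$, where $Q(u)$ is the $m_p$-probability of the type of $u$.

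Give $X$ the metric
$$\rho\big((\omega,x),(\omega',x')\big)=\max\Big\{|x-x'|,\ \sup_{i\ge1}\frac{|\omega_i-\omega_i'|}{i}\Big\}\le1 .$$
By (a), a cylinder of length $n$ has diameter at most $1/(n+1)$. Also $R\Delta_{au}=\Delta_u$ for each letter $a$. Hence
$$\sum_{i=0}^{n-1}\rho(R^iz,R^iz')\le\frac12+\dots+\frac1{n+1}\le\log(n+1)\qquad(z,z'\in\Delta_u,\ |u|=n).\tag{1}$$

On $\mathcal M(X)$ we use the Kantorovich metric
$$d(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\ f\text{ is 1-Lipschitz}\Big\}\le1 .$$
It induces the weak* topology on the compact space $\mathcal M(X)$ and on its subspace $\mathcal M(\Lambda)$.

### 2.2 Typical orbits

The next lemma is known (see [6]). For completeness we prove it by Knopp's classical argument [9].

**Lemma 3.** *$V_n(z)\to\eta$ for $P$-almost every $z$.*

*Proof.* Regard $R$ as a map of $Y$, and let $B=R^{-1}B$ be a Borel set. If $u$ ends in a Gauss letter, then a change of variables and Lemma 2(b) give
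$$P(B\cap\Delta_u)=Q(u)\int_B|g_u'(y)|\,dP(\omega,y)\ge\tfrac12P(\Delta_u)P(B).$$
Almost every point lies in infinitely many such cylinders, and the cylinders generate the Borel sets. Lévy's zero–one law gives $1_B\ge\frac12P(B)$ almost everywhere. So $P(B)\in\{0,1\}$.

Since $\eta\ll P$, the invariant measure $\eta$ is ergodic. By Birkhoff's theorem, the invariant set $\{z\in Y:V_n(z)\to\eta\}$ has $\eta$-measure $1$. Its $P$-measure is therefore positive, and so equals $1$. ∎

### 2.3 Rotating the cycle

Put
$$D_n(\omega)=\sum_{x\in\operatorname{Fix}(T^n_\omega)}|(T_\omega^n)'x|^{-1}\,d\big(V_n(\omega,x),\eta\big).$$

**Proposition 4.** *If $\omega_j=0$ and $n\ge j$, then $\frac12\le Z_{\omega,n}\le2$ and*
$$D_n(\omega)\le2\int_0^1d\big(V_n(\theta^j\omega,y),\eta\big)\,dy+2\,\frac{j+\log(n+1)}n .$$

*Proof.* Write each word of type $\omega_1\cdots\omega_n$ as $u=vw$ with $|v|=j$. The rotated words $wv$ run once through all words of type $\omega_{j+1}\cdots\omega_n\omega_1\cdots\omega_j$. So the intervals $J_{wv}$ partition $[0,1]$ up to a countable set.

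Let $x'=g_w(x_u)=T^j_\omega x_u$, so that $g_v(x')=x_u$. By the chain rule,
$$g_u'(x_u)=g_v'(x')\,g_w'(x_u)=g_{wv}'(x').$$
The word $wv$ ends in a Gauss letter, so Lemma 2(b) gives
$$\tfrac12|J_{wv}|\le|g_u'(x_u)|\le2|J_{wv}|.\tag{2}$$
Summing over $u$ gives the bounds on $Z_{\omega,n}$.

Now let $y\in J_{wv}$ be irrational. Both $(\theta^j\omega,y)$ and $R^j(\omega,x_u)=(\theta^j\omega,x')$ lie in $\Delta_w$. Pair the first $n-j$ points of $V_n(\theta^j\omega,y)$ with the last $n-j$ points of $V_n(\omega,x_u)$, and pair the remaining $j$ points arbitrarily. By (1),
$$d\big(V_n(\omega,x_u),\eta\big)\le d\big(V_n(\theta^j\omega,y),\eta\big)+\frac{j+\log(n+1)}n .$$
Integrate over $y\in J_{wv}$, apply (2), and sum over $u$. ∎

### 2.4 Conclusion

By Lemma 3, Fubini's theorem and the $\theta$-invariance of $m_p$, almost every $\omega$ has the following property: for every $j$, we have $V_n(\theta^j\omega,y)\to\eta$ for Lebesgue-almost every $y$. Take such an $\omega\ne1^\infty$, and fix $j$ with $\omega_j=0$. Proposition 4 and bounded convergence give $D_n(\omega)\to0$, and hence
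$$D_n(\omega)/Z_{\omega,n}\to0.\tag{3}$$

Next, $D_n(\omega)\le Z_{\omega,n}\le2$ unless $\omega_1=\dots=\omega_n=1$. That event has probability $p^n$, and on it $Z_{\omega,n}\le n+2$ by Lemma 2(b). Also $Z_{p,n}\ge(1-p)/2$, by Proposition 4 with $j=1$. By bounded convergence again,
$$\frac1{Z_{p,n}}\int D_n\,dm_p\le\frac2{1-p}\Big(\int\min(D_n,2)\,dm_p+(n+2)p^n\Big)\to0.\tag{4}$$

Let $F$ be bounded and continuous on $\mathcal M(\Lambda)$. For each $\varepsilon>0$ there is $C$ such that $|F(\mu)-F(\eta)|\le\varepsilon+C\,d(\mu,\eta)$ for all $\mu$. So (3) gives the quenched statement on $\mathcal M(\Lambda)$, with an exceptional set independent of $F$, and (4) gives the annealed statement. The statements on $\mathcal M([0,1])$ follow by composing with the continuous map that takes a measure to its second marginal. This proves Theorem 1. ∎

**Remark.** The proof used nothing about $\lambda_p$ except its definition. Even its existence follows from Lemma 2(b). The law of $T^n_\omega x$ under $P$ has density
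$$\sum_{|u|=n}Q(u)|g_u'|\le\sum_{\ell\ge0}(\ell+2)p^\ell<\infty,$$
and any weak $L^2$ limit point of the Cesàro averages of these densities is a stationary density.

## 3. The large deviation theorems

In [1], Theorem 1 is deduced from two large deviation theorems. We no longer need them, but they are of independent interest. This section shows that they too follow from Section 2, without inducing or equilibrium states.

The fixed points of $R^n$ are the points $z_u=((b_1\cdots b_n)^\infty,x_u)$, where $u$ has length $n$ and type $b_1\cdots b_n$. Put $\nu_u=V_n(z_u)$ and $W(u)=Q(u)|g_u'(x_u)|$, and define
$$M_n=\sum_{|u|=n}W(u)\,\delta_{\nu_u},\qquad M_n^\omega=\sum_{x\in\operatorname{Fix}(T^n_\omega)}|(T^n_\omega)'x|^{-1}\delta_{V_n(\omega,x)} .$$
Their total masses are $Z_{p,n}+p^n$ and $Z_{\omega,n}$. The term $p^n$ comes from the neutral fixed point $o=(1^\infty,0)$. Let $\tilde\mu_n$ and $\tilde\mu_n^\omega$ be the normalized measures.

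**Theorem 5** ([1, Theorems 1.4 and 1.5]).

(a) *The sequence $(\tilde\mu_n)$ is exponentially tight on $\mathcal M(\Lambda)$. There is a convex function $I:\mathcal M(\Lambda)\to[0,\infty]$ with compact sublevel sets, vanishing exactly at $\eta$, such that for open $\mathcal G$ and closed $\mathcal C$,*
$$\liminf_n\tfrac1n\log\tilde\mu_n(\mathcal G)\ge-\inf_{\mathcal G}I,\qquad\limsup_n\tfrac1n\log\tilde\mu_n(\mathcal C)\le-\inf_{\mathcal C}I.$$
*In particular, $\tilde\mu_n\to\delta_\eta$.*

(b) *For almost every $\omega$, the sequence $(\tilde\mu^\omega_n)$ is exponentially tight on $\mathcal M(\Lambda)$, satisfies the same upper bound for every closed $\mathcal C$, and converges to $\delta_\eta$.*

Rate functions are unique, so $I$ is the function $I_p$ of [1]. We do not rederive its expression in terms of entropy, which is not part of those statements. Step 1 below is the Ruelle–Lanford method (see [10, §4.1.2] and [11]). The Borel–Cantelli argument in Step 4 is the one used in [1, 2], following [12].

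*Proof.* By §§2.3–2.4, the masses of $M_n$, and of $M^\omega_n$ for $\omega\ne1^\infty$, stay bounded away from $0$ and $\infty$. So we may work with the unnormalized measures. Write $B(\mu,r)$ for the open ball in $\mathcal M(X)$, and put $\varepsilon_n=\log(n+1)/n$.

Estimate (1) remains valid if we adjoin $o$ to the cylinders $\Delta_{(1,1)^n}$, since $o$ is fixed and lies in their closures. For a concatenation of words $u=u_1\cdots u_q$, estimate (1), the chain rule and Lemma 2(b) give
$$d\Big(\nu_u,\ \sum_i\frac{|u_i|}{|u|}\nu_{u_i}\Big)\le\sum_i\frac{|u_i|}{|u|}\,\varepsilon_{|u_i|},\tag{5}$$
$$\prod_i\frac{W(u_i)}{(|u_i|+2)^2}\le W(u)\le\prod_i(\ell(u_i)+2)\,P(\Delta_{u_i}).\tag{6}$$

**Step 1: the LDP on $\mathcal M(X)$.** Define
$$I(\mu)=-\inf_{r>0}\limsup_n\tfrac1n\log M_n(B(\mu,r)),$$
and define $I^*$ in the same way with $\liminf$. Then $0\le I\le I^*$, and $I$ is lower semicontinuous.

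Fix $\mu,\mu'\in\mathcal M(X)$, $0<t<1$ and $r>0$, and put $\mu_t=t\mu+(1-t)\mu'$. Take $N,N'$ with $\varepsilon_N,\varepsilon_{N'}<r$. Form words $u$ of length $n$ by concatenating, in this order:

- $\lfloor tn/N\rfloor$ words $v$ of length $N$ with $\nu_v\in B(\mu,r)$;
- $\lfloor(1-t)n/N'\rfloor$ words $v$ of length $N'$ with $\nu_v\in B(\mu',r)$;
- fewer than $N+N'$ copies of the letter $(0,1)$.

By (5), $d(\nu_u,\mu_t)\le2r+O(1/n)$, uniformly over these words. Summing the lower bound in (6) over all choices gives
$$\liminf_n\tfrac1n\log M_n(B(\mu_t,3r))\ge\frac tN\log\frac{M_N(B(\mu,r))}{(N+2)^2}+\frac{1-t}{N'}\log\frac{M_{N'}(B(\mu',r))}{(N'+2)^2}.$$
Take upper limits in $N$ and in $N'$, and then let $r\to0$. We obtain
$$I^*(\mu_t)\le tI(\mu)+(1-t)I(\mu').$$
Taking $\mu'=\mu$ shows that $I^*=I$, and then the same inequality shows that $I$ is convex.

The lower bound for open sets is immediate from $I=I^*$. The upper bound for closed subsets of the compact space $\mathcal M(X)$ follows from the definition of $I$ by taking a finite cover by balls.

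**Step 2: the only zero of $I$ is $\eta$.** The upper bound for the whole space shows that $\inf I=0$, and this infimum is attained by compactness. So it suffices to show $I(\mu)>0$ when $d(\mu,\eta)=3\delta>0$.

Take $N$ with $\varepsilon_N<\delta$. Suppose that $u=u_1\cdots u_q$ with all $|u_i|=N$, and that $\nu_u\in B(\mu,\delta)$. Then (5) gives $\sum_id(\nu_{u_i},\eta)>q\delta$. By (6), for every $s>0$,
$$M_{qN}(B(\mu,\delta))\le A_N^{\,q},\qquad A_N=\sum_{|v|=N}(\ell(v)+2)\,P(\Delta_v)\,e^{s(d(\nu_v,\eta)-\delta)} .$$
Put $C^2=\sum_{\ell\ge0}(\ell+2)^2p^\ell$. The Cauchy–Schwarz inequality and (1) give
$$A_N\le Ce^{-s\delta}\Big(\int e^{2s(d(V_N(z),\eta)+\varepsilon_N)}\,dP(z)\Big)^{1/2}.$$
By Lemma 3, the integral tends to $1$ as $N\to\infty$. Choose $s$ with $Ce^{-s\delta}<1$, and then $N$ so large that $A_N<1$. Then $I(\mu)=I^*(\mu)\ge-\frac1N\log A_N>0$.

**Step 3: exponential tightness, and passage to $\mathcal M(\Lambda)$.** For $L>0$, call a word of length $n$ *$L$-tame* if $\sum_i\log k_i\le Ln$. Since $|g_u'|\le\prod_ik_i^{-2}$, the words of any one type satisfy
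$$\sum_{u\text{ not $L$-tame}}|g_u'(x_u)|\le e^{-Ln/2}\Big(\sum_{k\ge1}k^{-3/2}\Big)^n\le(3e^{-L/2})^n.\tag{7}$$
We claim that the measures $\nu_u$ of all $L$-tame words lie in a compact set $K_L\subset\mathcal M(\Lambda)$.

Let $S_L$ be the set of shift-invariant probability measures on infinite sequences of letters for which the mean of $\log k_1$ is at most $L$. This set is closed. It is also tight: by Markov's inequality, each of its elements gives mass at least $1-\varepsilon$ to the compact set $\{\log k_i\le2^iL/\varepsilon\text{ for all }i\}$. So $S_L$ is compact.

Let $\pi(a_1a_2\cdots)$ be the single point of $\bigcap_n\overline{\Delta_{a_1\cdots a_n}}$. The map $\pi$ is continuous by Lemma 2(a), so $K_L=\pi_*S_L$ is compact. It contains $\nu_u$ for each $L$-tame $u$, as the image of the uniform measure on the shift orbit of $u^\infty$.

By Lemma 2(c), $\pi(a)\in Y$ unless $a$ ends in $(1,1)^\infty$. Such sequences are countably many, and all but $(1,1)^\infty$ itself are nonperiodic, hence null for every invariant probability measure. Since $\pi((1,1)^\infty)=o\in\Lambda$, we get $K_L\subset\mathcal M(\Lambda)$. This proves the claim.

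By (7), $M_n(\mathcal M(X)\setminus K_L)\le(3e^{-L/2})^n$. This is exponential tightness on $\mathcal M(\Lambda)$. It also shows that $I\ge L/2-\log3$ outside $K_L$, so $I=\infty$ outside $\mathcal M(\Lambda)$. The sublevel sets of $I$ are therefore compact subsets of $\mathcal M(\Lambda)$. Open and closed subsets of $\mathcal M(\Lambda)$ are traces of open and closed subsets of $\mathcal M(X)$, and taking the trace changes neither the $M_n$-mass nor the infimum of $I$. This proves (a).

**Step 4: the quenched statements.** Let $\omega\ne1^\infty$. By (1), each atom $V_n(\omega,x_u)$ of $M_n^\omega$ lies within $\varepsilon_n$ of $\nu_u$.

Adjoin to $K_L$ the atoms of all the $M_n^\omega$ that come from $L$-tame words. There are finitely many for each $n$, and they lie within $\varepsilon_n\to0$ of $K_L$. The enlarged set is therefore a compact subset of $\mathcal M(\Lambda)$, and (7) gives exponential tightness.

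Next, once $\varepsilon_n<r$, we have $\int M^\omega_n(B(\mu,r))\,dm_p\le M_n(B(\mu,2r))$. By Markov's inequality and the Borel–Cantelli lemma, almost every $\omega$ satisfies
$$M_n^\omega(B(\mu,r))\le n^2M_n(B(\mu,2r))\quad\text{for all large }n,$$
for every rational $r>0$ and every $\mu$ in a fixed countable dense set. For such an $\omega$, approximating an arbitrary $\mu\in\mathcal M(X)$ by points of the dense set gives
$$\inf_{r>0}\limsup_n\tfrac1n\log M_n^\omega(B(\mu,r))\le-I(\mu).$$
The upper bound for closed sets now follows as in Steps 1 and 3. The convergence to $\delta_\eta$ is part of Theorem 1. ∎
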